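\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large Majoron couplings in seesaw models}\\[2mm]
{\large An exact 1-loop formula and its consequences for flavor violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Seesaw models with the same neutrino mass mechanism can have very different majoron couplings. I obtain the 1-loop couplings to charged leptons and quarks in closed form for any number of singlet fermions, any lepton numbers and any masses and mixings. The formula gives a necessary and sufficient condition for a model to be generically enhanced, that is, free of neutrino mass suppression. If all singlet lepton numbers lie in $[-1,1]$, the quark coupling bounds every coupling to charged leptons. For the enhanced inverse seesaw I derive sharp inequalities for $\mu\to e\gamma$. Finally, I construct an inverse seesaw in which $\mu\to eJ$ is unsuppressed, while $\mu\to e\gamma$ and all flavor-conserving couplings of $J$ to charged fermions vanish to all loop orders in the limit of massless neutrinos.
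\end{quotation}

\section{Introduction}
\label{sec:intro}

Neutrino masses require an extension of the Standard Model (SM). If they come from the spontaneous breaking of global lepton number, the spectrum contains a massless majoron, $J$~\cite{CMP}. When the breaking is due to a gauge singlet, the majoron reaches the charged fermions only through loops. These loops control both stellar cooling and $\mu\to eJ$.

The couplings are well known in the minimal type-I seesaw~\cite{CMP,Pil,GH,HP}, and~\cite{Biggio} gives a recent effective theory treatment of the minimal models. The most general 1-loop calculation is that of Herrero-Brocal and Vicente~\cite{HV}. It covers a wide range of field contents, but assumes that the heavy neutral leptons lie far above the weak scale and are degenerate up to small splittings. It was applied to the minimal seesaw variants, one at a time, in~\cite{CHV}. Vicente's review~\cite{V} highlights two inverse seesaws. In the ``canonical'' one the coupling is suppressed by neutrino masses. In the ``enhanced'' one it is not, and most points of a numerical scan have BR$(\mu\to eJ)>{\rm BR}(\mu\to e\gamma)$. This leaves several questions:

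\begin{enumerate}
\item What is the coupling for arbitrary charges, masses and mixings?
\item Can cancellations hide it?
\item Exactly which models are enhanced?
\item Can the dominance of $\mu\to eJ$ be proved, and how far can it go?
\end{enumerate}

I address them for models with one Higgs doublet and an arbitrary sector of singlet fermions. Sec.~\ref{sec:general} derives the general formula, which answers question 1. Sec.~\ref{sec:majoron} uses it to answer the other three. Sec.~\ref{sec:final} comments on the scope of the results.

\section{Generalities}
\label{sec:general}

\subsection{The models}

We add to the SM right-handed singlets $F_i$, with lepton numbers $Q={\rm diag}(Q_i)$, and a scalar singlet $\sigma$, with lepton number $q_\sigma<0$. The SM leptons have lepton number 1 and the Higgs doublet $\Phi$ has none. The new Yukawa and mass terms are
\begin{equation}
-\mathcal L=\overline{\ell_L}\,\widetilde\Phi\,Y F+\frac12\,\overline{F^c}\,(M_0+\lambda\sigma+\lambda'\sigma^*)\,F+\text{h.c.}\,,
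\end{equation}
restricted only by $U(1)_L$. In particular, $YQ=Y$. We write
\begin{equation}
\sigma=\frac{v_\sigma+\rho}{\sqrt2}\,e^{iJ/v_\sigma}\,,\qquad f=|q_\sigma|\,v_\sigma\,,\qquad m_D=\frac{v}{\sqrt2}\,Y\,,
\end{equation}
with $v=246$~GeV, and call $M$ the singlet mass matrix in the vacuum. The left-handed fields $\psi=(\nu_L,F^c)$ have the mass and charge matrices
\begin{equation}
\M=\begin{pmatrix}0&m_D^*\\ m_D^\dagger&M^*\end{pmatrix},\qquad
q=\begin{pmatrix}1&0\\0&-Q\end{pmatrix}.
\end{equation}
The majoron enters through $\M(J)=e^{iqJ/f}\M\,e^{iqJ/f}$. If $\Pi$ projects on the three active neutrinos, lepton number conservation gives
\begin{equation}\label{eq:id}
(1-q)\,\Pi=0\,,\qquad (1+q)\,\M\,\Pi=0\,.
\end{equation}
With $\cH=\M^\dagger\M$ and $R=(s+\cH)^{-1}$, we define two Hermitian $3\times3$ matrices,
\begin{equation}\label{eq:AB}
A(s)=\Pi R\,\M^\dagger(1+q)\M\,R\,\Pi\,,\qquad B(s)=\Pi R\,(1-q)\,R\,\Pi\,.
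\end{equation}

\subsection{The 1-loop coupling}

\textbf{Result 1.} \emph{Up to terms of higher order in $m_\ell^2/M_W^2$, the on-shell 1-loop couplings of the majoron are given, for any $\M$ and $Q$, by}
\begin{equation}\label{eq:L}
\mathcal L_J=-\frac{\partial_\mu J}{16\pi^2f}\Big[\,\bar\ell\,\gamma^\mu K_WP_L\,\ell+\tr K_Z\sum_\chi T_3^\chi\,\bar\chi\gamma^\mu P_L\chi\Big]\,,
\end{equation}
\emph{where $\chi$ runs over the charged leptons and quarks, and}
\begin{equation}\label{eq:K}
K_V=\frac{2}{v^2}\int_0^\infty\! ds\,\big[s^2B+s\,w_VA\big]\,,\qquad
w_W=\frac{s+4M_W^2}{2(s+M_W^2)}\,,\quad w_Z=2\,.
\end{equation}

To derive it we use the unitary gauge. There is no tree-level coupling, and at 1-loop the majoron must attach to a neutral lepton line. Its mixing with the other scalars is proportional to $p_J^2$ and vanishes on shell~\cite{Pil}. Two diagrams remain: the $W$ loop and $J$--$Z$ mixing. Both involve only the propagator $\langle\nu_L\bar\nu_L\rangle$ in a majoron background.

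A constant $J$ does not change this propagator, so the amplitudes start at first order in $p_J$. That order is all we need, even if some neutral leptons are light. The mixing diagram is evaluated at $p_J^2=0$. In the $W$ loop, we join the two neutrino propagators with a Feynman parameter and use $p_J^2=0$. The integral then depends on invariants of order $m_\ell^2$, while its first singularity is at or above $M_W^2$. We may therefore take $J=f\,a\cdot x$, with constant $a_\mu$, and set the lepton momenta to zero.

The redefinition $\psi=e^{-iqJ/f}\psi'$ removes $J$ from the mass matrix. The field equations become
\begin{equation}
(\slashed p+q\slashed a)\,\psi'=\M^\dagger\psi'^c\,,\qquad(\slashed p-q\slashed a)\,\psi'^c=\M\psi'\,.
\end{equation}
The original active fields carry momentum $k=p+a$. Eliminating $\psi'^c$, we find their propagator $i\Delta(k)$, with chiral projectors understood:
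\begin{equation}
\Delta=\Pi\,\Big\{\slashed k-(1-q)\slashed a-\M^\dagger\big[\slashed k-(1+q)\slashed a\big]^{-1}\M\Big\}^{-1}\Pi\,.
\end{equation}
At $a=0$ the inverse of the braces is $\slashed k\,(k^2-\cH)^{-1}$. The term linear in $a$ is therefore
\begin{equation}
\delta\Delta=A(s)\,\slashed a+B(s)\,\slashed k\slashed a\slashed k\,,\qquad s=-k^2\,.
\end{equation}

The integrals that follow are finite. Since $sR=1-\cH R$, Eq.~\eqref{eq:id} implies
\begin{equation}\label{eq:uv}
s^2B=\Pi\cH R(1-q)R\cH\Pi\,,\qquad s^2A=\Pi\cH R\,\M^\dagger(1+q)\M\,R\cH\Pi\,.
\end{equation}
Hence $A$ and $B$ fall at least as $s^{-4}$. At small $s$, both $s^2B$ and $sA$ are bounded, because $\|sR\|\le1$ and $\|\M R\|\le1/(2\sqrt s)$. These estimates are locally uniform in $\M$, so $K_V$ is continuous in $\M$.

We can now work in four dimensions. The angular average replaces $\slashed k\slashed a\slashed k$ by $s\slashed a/2$, so that
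\begin{equation}
\delta\Delta\to\Big(A+\frac s2B\Big)\slashed a\,,\qquad
\slashed k\,\delta\Delta\,\slashed k\to\Big(\frac s2A+s^2B\Big)\slashed a\,,
\end{equation}
and the measure becomes $i\,s\,ds/16\pi^2$. The $W$ loop adds $\bar\ell_L\Gamma\ell_L$ to the Lagrangian, with
\begin{align}
\Gamma&=\frac{ig^2}{2}\int\!\frac{d^4k}{(2\pi)^4}\,\frac{\gamma^\mu\delta\Delta\,\gamma_\mu-\slashed k\,\delta\Delta\,\slashed k/M_W^2}{k^2-M_W^2}\nonumber\\
&=-\frac{g^2\slashed a}{32\pi^2}\int_0^\infty\!\frac{s\,ds}{s+M_W^2}\Big[2A+sB+\frac{sA/2+s^2B}{M_W^2}\Big]=-\frac{\slashed a\,K_W}{16\pi^2}\,.
\end{align}
This is the first term of Eq.~\eqref{eq:L}.\footnote{In an $R_\xi$ gauge the charged Goldstone boson couples to $\Pi\M^\dagger\psi^c=\slashed k\,\nu_L$. Its diagram thus has the same numerator $\slashed k\,\delta\Delta\,\slashed k$ as the longitudinal $W$, and $\xi$ cancels.} The background also induces a neutrino current,
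\begin{equation}
\langle\bar\nu_L\gamma^\mu\nu_L\rangle=-i\int\!\frac{d^4k}{(2\pi)^4}\tr[\gamma^\mu\delta\Delta]
=\frac{a^\mu}{16\pi^2}\int_0^\infty\! ds\,\tr(2sA+s^2B)=\frac{v^2a^\mu\tr K_Z}{32\pi^2}\,.
\end{equation}
The $Z$ couples it to the charged fermions through $-(2/v^2)\langle\bar\nu_L\gamma_\mu\nu_L\rangle\,j_Z^\mu$, with $j_Z=j_3-s_W^2j_{\rm em}$. The conserved current $j_{\rm em}$ drops out, and we obtain the second term. This completes the derivation.

\subsection{Closed form and known limits}

Let $U^T\M U={\rm diag}(m_i)$, $\hat q=U^\dagger qU$ and $x_i=m_i^2/M_W^2$. Inserting Eq.~\eqref{eq:uv} for $B$ and Eq.~\eqref{eq:AB} for $A$, partial fractions give
\begin{align}
(K_V)_{\alpha\beta}=\frac2{v^2}\sum_{i,j}U_{\alpha i}U_{\beta j}^*\,m_im_j\bigg[&(1-\hat q)_{ij}\,\frac{m_im_j\ln(m_i^2/m_j^2)}{m_i^2-m_j^2}\nonumber\\
&-(1+\hat q^*)_{ij}\,\frac{g_V(x_i)-g_V(x_j)}{x_i-x_j}\bigg]\,,\label{eq:closed}
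\end{align}
with
\begin{equation}
g_W(x)=\frac{x(x-4)\ln x}{2(x-1)}\,,\qquad g_Z(x)=2x\ln x\,.
\end{equation}
Equal or vanishing masses are understood as limits. The divergence of the individual terms multiplies $\Pi\M^\dagger(1+q)\M\Pi=0$.

Suppose now that all singlets are heavy, and let $R_M=(s+M^\dagger M)^{-1}$. To leading order in $v$, the singlet components of $sR\Pi$ and $\M R\Pi$ are $-MR_Mm_D^\dagger$ and $R_Mm_D^\dagger$. Therefore
\begin{equation}\label{eq:heavy}
K_V=\int_0^\infty\! ds\;YR_M\big[M^\dagger(1+Q)M+s\,w_V(1-Q)\big]R_MY^\dagger\,,
\end{equation}
now with $w_W=1/2$ and $w_Z=2$. The heavy masses may be arbitrarily split.

The minimal model has $Q=1$ and $f=2v_\sigma$, so $K_W=K_Z=2YY^\dagger$. After integration by parts, Eq.~\eqref{eq:L} reproduces Eqs.~(10) and (11) of~\cite{HP}, including signs.\footnote{At lowest order in the mixing, Eq.~\eqref{eq:closed} gives this value for any singlet mass. The approximate Eq.~(32) of~\cite{Pil}, intended for $M\gg M_W$, has the same leading term. Its subleading terms are those of the Feynman-gauge Goldstone diagram alone, which the $W$ diagram cancels in the present calculation.} As a check on the $M_W$ dependence, $g_W'(x)$ contains the function $\frac32(1-x+\ln x)/(1-x)^2$ known from the top loop for axion-like particles~\cite{Bauer}. Related loops for a vector boson coupled to $\nu_R$ were computed in~\cite{CX}.

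\section{The majoron at low energies}
\label{sec:majoron}

It is convenient to define
\begin{equation}
C=\frac{K_W}{16\pi^2f}\,,\qquad\kappa=\frac{\tr K_Z}{32\pi^2f}\,.
\end{equation}
The charged leptons couple to $\partial_\mu J$ through the matrix $C-\kappa$, and the quarks through $\pm\kappa$. The pseudoscalar coupling to nucleons is about $1.2\,m_N|\kappa|$ to $1.3\,m_N|\kappa|$~\cite{HP}. The muon decay has $\Gamma=m_\mu^3|C_{e\mu}|^2/32\pi$, or
\begin{equation}\label{eq:BRJ}
{\rm BR}(\mu\to eJ)=\frac{3v^4\,|(K_W)_{e\mu}|^2}{64\pi^2f^2m_\mu^2}
\simeq1.6\times10^{-7}\,\bigg|\frac{(K_W)_{e\mu}}{10^{-4}}\bigg|^2\bigg(\frac{10~\text{TeV}}{f}\bigg)^2.
\end{equation}

\subsection{Positivity}

In the minimal model, at leading order in the seesaw expansion, the quark coupling is known to bound the flavor-violating ones~\cite{GH,HP}. This extends to a large class of models, which includes both inverse seesaws of~\cite{V}. Matrix inequalities are meant in the positive semidefinite sense.

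\textbf{Result 2.} \emph{If $|Q_i|\le1$ for all singlets, then for all masses and mixings}
\begin{equation}\label{eq:pos}
0\le\tfrac14K_Z\le K_W\le K_Z\,,\qquad|(C-\kappa)_{\alpha\beta}|\le\kappa\,.
\end{equation}
\emph{Moreover, $\kappa=0$ if and only if}
\begin{equation}\label{eq:zero}
(1-q)\,\cH^n\Pi=0\quad\text{and}\quad(1+q)\,\M\cH^n\Pi=0\qquad\text{for all }n\ge0\,.
\end{equation}

Indeed, $1\pm q\ge0$ makes $A$ and $B$ positive semidefinite, and $1/2\le w_W\le2$ gives the first chain. It follows that $0\le C\le\tr C\le2\kappa$. Thus $C-\kappa$ has norm at most $\kappa$, which bounds each of its entries. Finally, $\kappa=0$ is equivalent to $(1-q)R\Pi=0$ and $(1+q)\M R\Pi=0$ for all $s>0$. These are rational functions of $s$, and their expansion in $1/s$ is Eq.~\eqref{eq:zero}.

Eq.~\eqref{eq:zero} says that every mass insertion accessible to an active neutrino conserves lepton number. It implies $\Pi\M\cH^n\Pi=0$, so the active neutrinos have no tree-level Majorana masses. In this class, no tuning can keep those masses and cancel the 1-loop quark coupling.

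The constants in Eq.~\eqref{eq:pos} are optimal. Model 2 below has $K_W=K_Z$. For the other end, take $Q={\rm diag}(1,-1)$ and two heavy states with $M_1\ll M_2$, mixed at a fixed angle. The second term of Eq.~\eqref{eq:heavy} then grows as $\ln(M_2/M_1)$, while the first stays below $2YY^\dagger$. The ratio of $K_W$ to $K_Z$ tends to $1/4$.

\subsection{Canonical or enhanced?}

Every seesaw has small parameters whose vanishing makes the light neutrinos massless. Let us set them to zero and treat the remaining entries of $\M$ as independent complex numbers. We call the model enhanced if the majoron coupling survives.

Draw a graph with one vertex per neutral fermion and one edge per remaining entry $\M_{IJ}$. Diagonal entries are loops. An edge comes from $\sigma$ precisely when $q_I+q_J\ne0$.

\textbf{Result 3.} \emph{Let the charges be arbitrary. If no path joins an active neutrino to a $\sigma$ edge, then $K_W=K_Z=0$. If such a path exists, then $K_W\neq0$ and $\kappa\neq0$ outside a set of parameters of measure zero.}

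In the first case, the fields at even distance from the active neutrinos have $q=1$ and those at odd distance have $q=-1$. Every edge joins the two sets. Hence $R\Pi$ is supported on the first set and $\M R\Pi$ on the second, and $A=B=0$.

In the second case, choose a shortest path $I_0,\dots,I_r$ from an active neutrino to a field that touches a $\sigma$ edge. Then $q_{I_k}=(-1)^k$. By minimality, the $\sigma$ edge is a loop at $I_r$ or leads to a new field. We keep this edge and the path, and set all other entries to zero.
\begin{itemize}
\item If the edge is a loop, all connected fields have charge $\pm1$ and Result 2 applies to them. There is exactly one walk of length $2r+1$ from $I_0$ to itself. Thus $\Pi\M\cH^r\Pi\ne0$, and $\kappa$ and $\tr K_W$ are positive.
\item If it leads to a new field $I_n$, with $n=r+1$, the graph is a chain and only $I_n$ contributes to Eq.~\eqref{eq:AB}. For even $n$ we have $A=0$ and $B_{I_0I_0}=(1-q_{I_n})|R_{I_nI_0}|^2$. For odd $n$ we have $B=0$ and $A_{I_0I_0}=(1+q_{I_n})|(\M R)_{I_nI_0}|^2$. The prefactor is non-zero because $q_{I_n}\ne(-1)^n$. So is the matrix element, whose leading term at large $s$ is the product of the entries along the chain, up to conjugations and a sign.
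\end{itemize}
Thus $\kappa$ and $\tr K_W$ are non-zero at one point of the parameter space.

Now let $\Omega$ be the set of parameters for which $\M$ has its largest possible rank. Its complement is a proper complex algebraic subset, so $\Omega$ is open, dense, connected and of full measure. On $\Omega$ the projector $P_0$ on $\ker\cH$ is real analytic. In $\cH R$ and $\M R$ we may replace $R$ by $(s+\cH+v^2P_0)^{-1}$, which is regular at $s=0$. With Eq.~\eqref{eq:uv}, this shows that $K_V$ is real analytic on $\Omega$. By continuity, $\kappa$ and $\tr K_W$ do not vanish identically there. Their zeros therefore have measure zero, which proves the result.

If $I_1$ may couple to both $\nu_e$ and $\nu_\mu$, we can keep both edges. A flavor rotation reduces this to the previous case and shows that $(K_W)_{e\mu}$ is also generically non-zero. The chains show as well that the range $|Q_i|\le1$ in Result 2 cannot be widened. Any $Q_i<-1$ at $n=2$, or $Q_i>1$ at $n=3$, gives $\kappa<0$.

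\subsection{Three inverse seesaws}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|lcccc|}
\hline
& $\ell_L,\ e_R$ & $N$ & $S$ & $\sigma$\\
\hline\hline
Model 1: ``canonical'' & 1 & 1 & $-1$ & $-2$\\
Model 2: ``enhanced'' & 1 & 1 & $0$ & $-1$\\
Model 3: ``off-diagonal'' & 1 & 1 & $0\ (S_1),\ -2\ (S_2)$ & $-1$\\
\hline
\end{tabular}
\caption{Lepton numbers. Models 1 and 2 are those compared in~\cite{V,CHV}.\label{tab:models}}
\end{table}

Let us apply these results to the three realizations of the inverse seesaw~\cite{MV} in Tab.~\ref{tab:models}. We denote by $y$ the Yukawa coupling of $N$ to the lepton doublets.

\textbf{Model 1} has a bare $N$--$S$ mass $m_R$ and small Majorana masses $\mu_{N,S}=\lambda_{N,S}v_\sigma/\sqrt2$. No $\sigma$ edge survives when these vanish, so the model is not enhanced. For one heavy pair and real $m_R$, Eq.~\eqref{eq:heavy} gives, to second order in $\mu_{N,S}$,
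\begin{align}
K_V&=2yy^\dagger\int_0^\infty\! ds\,\frac{|s\mu_N-m_R^2\mu_S^*|^2+w_V\,s\,m_R^2|\mu_N+\mu_S^*|^2}{(s+m_R^2)^4}\nonumber\\
&=\frac{yy^\dagger}{3m_R^2}\Big[2|\mu_N|^2+2|\mu_S|^2-2\,{\rm Re}(\mu_N\mu_S)+w_V|\mu_N+\mu_S^*|^2\Big]\,.
\end{align}
For $\mu_N=0$ this yields $\kappa=y^\dagger y\,|\lambda_S|^2v_\sigma/(96\pi^2m_R^2)$, in agreement with~\cite{V}. The quadratic suppression holds at every loop order. At zeroth order in $\lambda_{N,S}$, the symmetry $\sigma\to\sigma^*$ forbids a coupling linear in $J$. At first order, the amplitude would change the lepton number carried by the fermions, which $\ell\to\ell'J$ does not.

\textbf{Model 2} has an $N$--$S$ mass generated by $\sigma$ and a small bare mass $m_S$ for $S$. We take $m_S\to0$ and any number of generations. Then $\M R\Pi$ is supported on $N^c$, so $A=0$ and $K_W=K_Z\equiv K$. The matrix $R\Pi$ is supported on $(\nu_L,S^c)$, where $1-q=1-\Pi$. Therefore
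\begin{equation}
K=\frac2{v^2}\int_0^\infty\! ds\;\Pi\cH R\,(1-\Pi)\,R\cH\Pi\,.
\end{equation}
Let $\Theta$ be the active--heavy block of $U$, and $\eta$ the largest eigenvalue of $\Theta\Theta^\dagger$. The range of $R\cH$ consists of massive states, on which $1-\eta\le1-\Pi\le1$ as quadratic forms. Using $\int_0^\infty ds\,\cH^2R^2=\cH$ and $\Pi\cH\Pi=v^2yy^\dagger/2$, we find
\begin{equation}\label{eq:sand}
(1-\eta)\,yy^\dagger\le K\le yy^\dagger\,.
\end{equation}
The left inequality is an equality for one pair. The known value $K\simeq yy^\dagger$~\cite{V,CHV} thus holds for any spectrum, including singlets below the weak scale, with an error controlled by $\eta$.

The radiative decay is given by~\cite{IP}
\begin{equation}
{\rm BR}(\mu\to e\gamma)=\frac{3\alpha}{2\pi}|D_{e\mu}|^2\,,\qquad D_{\alpha\beta}=\sum_iU_{\alpha i}U_{\beta i}^*\,G(x_i)\,,
\end{equation}
\begin{equation}
G(x)=\frac{x(1-6x+3x^2+2x^3-6x^2\ln x)}{4(1-x)^4}=\frac32\int_0^1\! dt\,\frac{x\,t^2(1-t)}{t+(1-t)x}\,.
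\end{equation}
The integral shows that $G(x)/x$ decreases and that $0\le G(x)\le\min(x/4,1/2)$. The two muon decays have been compared in the seesaw limit in~\cite{HP,CRZZ,Z}. The following statements need no such limit.

\textbf{Result 4.} \emph{In Model 2 with $m_S\to0$, let $m_0$ be the mass of the lightest pair and $x_0=m_0^2/M_W^2$. For any number of pairs and any flavor structure,}
\begin{equation}\label{eq:gam}
{\rm BR}(\mu\to e\gamma)\le96\pi^3\alpha\,\bigg[\frac{G(x_0)\,v^2v_\sigma\,\kappa}{(1-\eta)\,m_0^2}\bigg]^2 .
\end{equation}
\emph{For a single pair, of any mass,}
\begin{equation}\label{eq:ratio}
\frac{{\rm BR}(\mu\to eJ)}{{\rm BR}(\mu\to e\gamma)}=\frac{(1-\eta)^2\,m_0^4}{8\pi\alpha\,v_\sigma^2m_\mu^2\,G(x_0)^2}
\ge\frac{2(1-\eta)^2M_W^4}{\pi\alpha\,v_\sigma^2m_\mu^2}\simeq(1-\eta)^2\bigg(\frac{570~\text{TeV}}{v_\sigma}\bigg)^2 .
\end{equation}

To obtain Eq.~\eqref{eq:gam}, note that the monotonicity of $G(x)/x$ gives $0\le D\le G(x_0)\,\Pi\cH\Pi/m_0^2$. With Eq.~\eqref{eq:sand},
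\begin{equation}
|D_{e\mu}|\le\frac12\tr D\le\frac{G(x_0)\,v^2\tr K}{4(1-\eta)\,m_0^2}\,,
\end{equation}
and $\tr K=32\pi^2v_\sigma\kappa$. For one pair, $D=G(x_0)\Theta\Theta^\dagger$ and $K=2(1-\eta)m_0^2\Theta\Theta^\dagger/v^2$. Eq.~\eqref{eq:ratio} then follows from Eq.~\eqref{eq:BRJ} and $G\le x/4$.

Both bounds are sharp. The first is attained by one pair with $|y_e|=|y_\mu|$ and $y_\tau=0$. The second is approached for $m_0\ll M_W$. As an example, take $\kappa=10^{-9}~\text{GeV}^{-1}$, the order of the neutron star cooling limit~\cite{Pil}, together with $m_0=v_\sigma=10$~TeV and $\eta\ll1$. Then BR$(\mu\to e\gamma)\lesssim2\times10^{-16}$ for every flavor structure. Eq.~\eqref{eq:ratio} has no counterpart for several pairs, since pairs of different mass can cancel in $K_{e\mu}$ without cancelling in $D_{e\mu}$.

\textbf{Model 3} is new. It has a singlet with $|Q|>1$, so Result 2 does not constrain it. There are $n$ generations of each of the fields $N_+$, $N_-$, $S_1$ and $S_2$. We impose a parity
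\begin{equation}
P:\qquad\sigma\leftrightarrow\sigma^*\,,\quad S_1\leftrightarrow S_2\,,\quad N_\pm\to\pm N_\pm\,,\quad(\ell_{Le},e_R)\to-(\ell_{Le},e_R)\,,
\end{equation}
with all other fields even. Discrete symmetries that make a light boson purely flavor-changing have been used before, see~\cite{FHLV,Ema}. The new element is a realization for the majoron, with loop-induced couplings. Allowing soft breaking of $P$, the most general renormalizable singlet interactions are
\begin{align}
-\mathcal L_3={}&\overline{\ell_{Le}}\,\widetilde\Phi\,y_-N_-+\sum_{\alpha=\mu,\tau}\overline{\ell_{L\alpha}}\,\widetilde\Phi\,(y_+N_+)_\alpha\nonumber\\
&+\frac1{\sqrt2}\sum_\pm\overline{N_\pm^c}\,\lambda_\pm\,(\sigma S_1\pm\sigma^*S_2)+\frac12\,\overline{S_1^c}\,m_S\,S_1+\text{h.c.}
\end{align}
The mass $m_S$ is the only soft term compatible with $U(1)_L$. It is also the only term that breaks the number $L'$, equal to $1$ for the SM leptons and $N_\pm$, to $-1$ for $S_{1,2}$, and to $0$ for $\sigma$. A small $m_S$ is therefore technically natural.

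The fields $N_\pm$ pair with $S_\pm=(S_1\pm S_2)/\sqrt2$, with masses $m_\pm=\lambda_\pm v_\sigma/\sqrt2$. The seesaw formula gives
\begin{equation}
m_\nu=T\,m_S\,T^T\,,\qquad T=\frac{v}{\sqrt2\,v_\sigma}\begin{pmatrix}y_-(\lambda_-^T)^{-1}\\ y_+(\lambda_+^T)^{-1}\end{pmatrix}.
\end{equation}
Here $T$ is an arbitrary $3\times n$ matrix. Thus $n=2$ accommodates any neutrino mass matrix of rank two, and hence the oscillation data. The overall size of $y_\pm$ remains free.

\textbf{Result 5.} \emph{In Model 3 with $m_S\to0$, the following vanish to all orders in perturbation theory: the flavor-diagonal couplings of $J$ to charged leptons, its couplings to quarks and to two photons, $\mu\to e\gamma$, $\mu\to3e$ and $\mu$--$e$ conversion. The decay $\mu\to eJ$ does not vanish.}

The scalar potential depends on $\sigma$ only through $|\sigma|^2$, and we can take $\langle\sigma\rangle$ real. Then $P$ is unbroken, and $J$ and the electron are both odd. Each amplitude in the list has an odd number of $P$-odd external particles, so it is zero. These amplitudes conserve $L'$, so they are generated only at second order in $m_S$.

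The allowed coupling follows from Result 1. As in Model 2, $A=0$. The matrix $1-q$ equals ${\rm diag}(1,-1)$ on $(S_1^c,S_2^c)$, so it exchanges $S_+^c$ and $S_-^c$. For $n=1$ and real $m_\pm$, the matrix $\cH$ has rank one on the $(\nu_L,S^c)$ fields of each parity. Eq.~\eqref{eq:uv} then gives
\begin{align}
(K_W)_{e\mu}&=\int_0^\infty\! ds\,\frac{y_-\,y_{+\mu}^*\,m_+m_-}{(s+M_+^2)(s+M_-^2)}\nonumber\\
&=y_-\,y_{+\mu}^*\,\frac{m_+m_-\ln(M_+^2/M_-^2)}{M_+^2-M_-^2}\,,
\end{align}
where $M_\pm^2=m_\pm^2+v^2y_\pm^\dagger y_\pm/2$. For any $n$ and $\lambda_+=\lambda_-\propto1$, Eq.~\eqref{eq:heavy} gives $(K_W)_{e\mu}=(y_-y_+^\dagger)_\mu$. This proves the result.

The rate in Eq.~\eqref{eq:BRJ} is then as large as in Model 2, and can reach the present limit of about $10^{-5}$~\cite{HV}. Yet $\mu\to e\gamma$ and the usual cooling bounds on the electron and nucleon couplings place no constraint on it. Cooling through the $\mu$--$e$ coupling itself~\cite{ZHL} and majoron pair emission through the Higgs portal are still allowed.

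\section{Final remarks}
\label{sec:final}

Eq.~\eqref{eq:K} gives the 1-loop majoron couplings for every singlet sector, with no assumption on the spectrum. It turns the distinction between canonical and enhanced models into a criterion that can be read off the mass matrix. It also provides an experimental test. A majoron with $|C_{e\mu}|$ well above $|\kappa|$ would point, within this class of models, to a singlet with $|Q|>1$. Model 3 shows that such a singlet can leave $\mu\to eJ$ as the only observable $\mu\to e$ transition.

Results 1--4 are 1-loop statements, and higher orders can bring large logarithms when the singlets are very heavy. Only the symmetry arguments for Models 1 and 3 hold at all orders. A massive majoron and models with a second Higgs doublet, such as the linear seesaws of~\cite{CHV}, have not been considered.

\begin{thebibliography}{99}
\bibitem{CMP} Y.~Chikashige, R.~N.~Mohapatra and R.~D.~Peccei, Phys. Lett. B \textbf{98} (1981) 265.
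\bibitem{Pil} A.~Pilaftsis, \emph{Astrophysical and terrestrial constraints on singlet Majoron models}, hep-ph/9308258.
\bibitem{GH} C.~Garcia-Cely and J.~Heeck, \emph{Neutrino lines from majoron dark matter}, arXiv:1701.07209.
\bibitem{HP} J.~Heeck and H.~H.~Patel, \emph{The Majoron at two loops}, Phys. Rev. D \textbf{100} (2019) 095015, arXiv:1909.02029.
\bibitem{Biggio} C.~Biggio, M.~Fuentes Zamoro, X.~Li, L.~Merlo and L.~Ottonello, \emph{How to identify a Majoron}, arXiv:2608.11522.
\bibitem{HV} A.~Herrero-Brocal and A.~Vicente, \emph{The majoron coupling to charged leptons}, JHEP \textbf{01} (2024) 078, arXiv:2311.10145.
\bibitem{CHV} S.~Centelles Chuli\'a, A.~Herrero-Brocal and A.~Vicente, \emph{The Type-I Seesaw family}, arXiv:2404.15415.
\bibitem{V} A.~Vicente, \emph{Neutrino mass models}, arXiv:2604.15995.
\bibitem{Bauer} M.~Bauer, M.~Neubert, S.~Renner, M.~Schnubel and A.~Thamm, \emph{The low-energy effective theory of axions and ALPs}, arXiv:2012.12272.
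\bibitem{CX} G.~Chauhan and X.-J.~Xu, \emph{How dark is the $\nu_R$-philic dark photon?}, arXiv:2012.09980.
\bibitem{MV} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D \textbf{34} (1986) 1642.
\bibitem{IP} A.~Ilakovac and A.~Pilaftsis, Nucl. Phys. B \textbf{437} (1995) 491.
\bibitem{CRZZ} L.~Calibbi, D.~Redigolo, R.~Ziegler and J.~Zupan, \emph{Looking forward to lepton-flavor-violating ALPs}, arXiv:2006.04795.
\bibitem{Z} R.~Ziegler, \emph{Flavor phenomenology of light dark particles}, arXiv:2606.07749.
\bibitem{FHLV} R.~Foot, X.-G.~He, H.~Lew and R.~R.~Volkas, Phys. Rev. D \textbf{50} (1994) 4571.
\bibitem{Ema} Y.~Ema, Z.~Liu, K.-F.~Lyu and M.~Pospelov, \emph{Flavor-changing light bosons with accidental longevity}, arXiv:2211.00664.
\bibitem{ZHL} H.-Y.~Zhang, R.~Hagimoto and A.~J.~Long, \emph{Neutron star cooling with lepton-flavor-violating axions}, arXiv:2309.03889.
\end{thebibliography}

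\end{document}
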